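# The Lie groups that act on closed symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which Lie groups with finitely many components act faithfully by symplectomorphisms on some closed symplectic manifold. They are exactly those whose derived algebra carries an invariant inner product. Necessary conditions of this kind are due to Delzant [Del95] and Guan [Gua05]. We prove the converse, for every group with an admissible Lie algebra. The same groups are obtained if closed manifolds are replaced by manifolds of finite volume. Although the existence of an action depends only on the Lie algebra, the dimension it requires does not. The least dimension is $2d+2$ for the simply connected Heisenberg group of dimension $2d+1$, and $4d+2$ for its quotient with compact center.

## Contents

1. Introduction
2. Two compact models for canonical actions
3. The classification theorem
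4. The dimension required by a Heisenberg group

# 1 Introduction

Let $G$ be a Lie group with Lie algebra $\mathfrak g$ and derived algebra $\mathfrak g'=[\mathfrak g,\mathfrak g]$. A smooth action of $G$ on a symplectic manifold $(M,\omega)$ is **canonical** if it preserves $\omega$. Every Lie group acts faithfully and canonically on its cotangent bundle, but on closed manifolds there are strong restrictions. Zwart and Boothby [ZB80] found them for transitive actions. Delzant [Del95] showed that a finite dimensional Lie algebra of Hamiltonian vector fields is the Lie algebra of a compact group. For general canonical actions, Guan [Gua05] showed that the semisimple part of $\mathfrak g$ is compact and that the radical is two-step solvable, subject to a compactness condition on the adjoint action. These results are summarized in [Bau08, §3.5].

This leaves the problem of deciding which groups actually occur, which to our knowledge has remained open. We solve it for groups with finitely many components: **such a group acts faithfully and canonically on a closed symplectic manifold if and only if $\mathfrak g'$ has an $\mathrm{Ad}(G)$-invariant inner product.** In particular, every connected two-step nilpotent group occurs. We claim no novelty for the necessary condition on closed manifolds. The main new point is its sufficiency, with no condition on the fundamental group of $G$, on the existence of lattices, or on the closedness of the commutator subgroup.

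In Section 2 we construct two families of actions on closed manifolds. In Section 3 we show that every admissible connected group embeds in a product of the groups so obtained. We also determine which ideals can be the Hamiltonian part of an action. By Delzant's theorem most of our actions have no momentum map. We work instead with the **Chu map** [Chu74], which is used in place of a momentum map in [OR02].

In Section 4 we combine the Chu map with the argument of Duistermaat and Heckman [DH82] to compute the least dimension in which each Heisenberg group can act.

Symplectic manifolds are assumed to be connected and without boundary.

# 2 Two compact models for canonical actions

We write $\xi_M$ for the infinitesimal generator of $\xi\in\mathfrak g$. Actions are on the left, so $[\xi_M,\eta_M]=-[\xi,\eta]_M$. We call $\xi$ ***Hamiltonian*** if $\mathbf i_{\xi_M}\omega=\mathbf df$ for some function $f$. The construction uses the following ingredients.

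**(i) The Chu map.** For a canonical action, put $\Psi_{\xi,\eta}:=\omega(\xi_M,\eta_M)$. Since $\mathbf i_{\eta_M}\omega$ is closed, Cartan's formula gives

$$\mathbf d\Psi_{\xi,\eta}=\mathbf i_{[\xi,\eta]_M}\omega. \tag{2.1}$$

The Hamiltonian elements therefore form an ideal containing $\mathfrak g'$, which we call the ***Hamiltonian ideal*** of the action.

**(ii) The Euclidean group.** Let $E=U(1)\ltimes\mathbb C$, with $(u,v)(u',v')=(uu',v+uv')$. Give $\mathbb T^2=U(1)\times\mathbb R/\mathbb Z$ the coordinates $(w=e^{2\pi ix},y)$ and the form $\mathbf dx\wedge\mathbf dy$. The formula

$$(u,v)\cdot(w,y):=\big(uw,\;y+\operatorname{Re}(\bar v\,uw)\big) \tag{2.2}$$

defines an action of $E$.

**(iii) The Heisenberg groups.** Let $d\ge1$ and let $\beta$ be the standard symplectic form on $\mathbb R^{2d}$. Let $H_d=\mathbb R^{2d}\times\mathbb R$ be the simply connected group whose Lie algebra has the bracket

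$$[(a,s),(a',s')]=(0,\beta(a,a')),$$

written in exponential coordinates. Put $\overline H_d:=H_d/(0\times\mathbb Z)$. Its center is $\mathbb R/\mathbb Z$.

As a constant two-form on $\mathbb R^{2d}/\mathbb Z^{2d}$, the form $\beta$ has integral periods. So there is a principal $\mathbb R/\mathbb Z$-bundle $P$ over this torus with a connection form $A$ such that $\mathbf dA=\beta$. We omit pullbacks from the notation.

Let $R$ generate the principal action, and let $X_a$ be the horizontal lift of the constant vector field $a$. Then

$$[X_a,X_{a'}]=-\beta(a,a')R,\qquad [X_a,R]=0.$$

Since $P$ is compact, the fields $X_a+sR$ integrate to an action of $H_d$, which descends to $\overline H_d$. The element $(a,s)$ covers translation by $a$, and the center acts by the principal action.

**(iv) The fiber.** For $k\ge1$, let $F=\mathbb P(\mathbb C^k\oplus\mathbb C)$ with a Fubini–Study form $\sigma$. The group $U(k)$ acts on the first summand, and the induced action on $F$ is faithful and Hamiltonian. Let $R_F$ generate the action of the scalars $e^{2\pi i\theta}$, and choose $\mu:F\to\mathbb R$ with

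$$\mathbf i_{R_F}\sigma=\mathbf d\mu,\qquad \mu>0.$$

The function $\mu$ is $U(k)$-invariant and is not constant. Define

$$L_{d,k}:=\big(\overline H_d\times U(k)\big)\big/\{(\theta,e^{-2\pi i\theta})\mid\theta\in\mathbb R/\mathbb Z\}.$$

Both factors embed in $L_{d,k}$, and their centers are identified with a single circle.

**(v) The coupling form.** Let $T=(\mathbb R^{2d})^*/(\mathbb Z^{2d})^*$, with coordinates $y_j$ dual to the coordinates $x_j$ on the base of $P$. On $P\times T\times F$ consider the closed form

$$\Omega:=\sum_j\mathbf dx_j\wedge\mathbf dy_j+\sigma-\mathbf d(\mu A). \tag{2.3}$$

We have $\mathbf i_R\Omega=\mathbf i_{R_F}\Omega=\mathbf d\mu$. Hence $\Omega$ descends to the quotient $M_{d,k}$ by the free circle action generated by $R_F-R$. In this quotient,

$$[\theta\cdot p,y,q]=[p,y,e^{2\pi i\theta}q]. \tag{2.4}$$

This is an instance of Sternberg's minimal coupling [Ste77]. Circle bundles over tori with a varying constant symplectic form also underlie the examples of McDuff [McD88] and Karshon [Kar96].

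**Proposition 2.1 (The models)** *The action (2.2) is faithful and canonical, and the ideal $\mathbb C$ consists of Hamiltonian elements. The closed manifold $M_{d,k}$, of dimension $4d+2k$, is symplectic. The formula*

$$[g,u]\cdot[p,y,q]:=\big[g\cdot p,\;y-\mu(q)\beta(a,\cdot),\;uq\big],\qquad g=(a,s), \tag{2.5}$$

*defines a faithful canonical action of $L_{d,k}$ on it, for which $\mathfrak u(k)$ consists of Hamiltonian elements.*

**Proof.** The maps (2.2) are compositions of translations and shears, so they preserve area. If $(u,v)$ acts trivially, then $u=1$ and $\operatorname{Re}(\bar vw)\in\mathbb Z$ for all $w$, which forces $v=0$. Contracting the area form with the generator of $v\in\mathbb C$ gives the exact form $-\operatorname{Re}(\bar ve^{2\pi ix})\,\mathbf dx$.

A tangent space of $M_{d,k}$ can be identified with $\ker A\oplus(\mathbb R^{2d})^*\oplus T_qF$. On this space $\Omega$ is the direct sum

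$$\Big(\sum_j\mathbf dx_j\wedge\mathbf dy_j-\mu(q)\beta\Big)\oplus\sigma.$$

Suppose that $(a,\eta)$ is in the kernel of the first summand. Pairing with the vectors $(0,\eta')$ gives $a=0$, and pairing with the vectors $(a',0)$ then gives $\eta=0$. So $M_{d,k}$ is symplectic.

The function $\mu$ is $U(k)$-invariant, and the actions on $P$ and $F$ commute with the respective circles. Hence (2.5) defines an action of $\overline H_d\times U(k)$, which descends to $L_{d,k}$ by (2.4). The generator of $(a,s)$ is

$$Y=X_a+sR-\mu\,\partial_{\beta(a,\cdot)},$$

where $\partial_\eta$ denotes the constant field $\eta$ on $T$. It satisfies

$$\mathbf i_Y\Omega=\sum_j a_j\mathbf dy_j-\mu\,\beta(a,\cdot)+s\,\mathbf d\mu+\mu\,\beta(a,\cdot)=\sum_j a_j\mathbf dy_j+s\,\mathbf d\mu,$$

which is closed. For $\xi\in\mathfrak u(k)$ we have $\mathbf i_{\xi_F}\Omega=\mathbf i_{\xi_F}\sigma$. This is the differential of a function on $F$ that is invariant under the scalars, and that function descends to $M_{d,k}$. Since $L_{d,k}$ is connected, the action is canonical.

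Finally, suppose that $[g,u]$ acts trivially. Then $\mu(q)\beta(a,\cdot)$ is integral for every $q$. The values of $\mu$ fill an interval, so $a=0$. By (2.4), $e^{2\pi is}u$ acts trivially on $F$, and therefore $[g,u]$ is the identity. ∎

# 3 The classification theorem

We begin with the obstruction. For closed manifolds the next two propositions are essentially contained in [Del95, Gua05]. We prove them in the form we need, assuming only that the Liouville volume is finite.

**Proposition 3.1 (The obstruction)** *Suppose that $G$ acts canonically, with discrete kernel, on a symplectic manifold of finite volume. Then the Hamiltonian ideal $\mathfrak h$, and hence $\mathfrak g'$, has an $\mathrm{Ad}(G)$-invariant inner product.*

**Proof.** Let $\mathcal F$ be the space of all Hamiltonian functions of elements of $\mathfrak h$. It is finite dimensional, and $G$ acts on it by $g\cdot f=f\circ g^{-1}$. Its quotient by the constants is $\mathfrak h$ with the adjoint action. Fix a norm on $\mathcal F$.

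We claim that every orbit in $\mathcal F$ is bounded. Suppose instead that $c_i:=\|g_i\cdot f\|\to\infty$. After passing to a subsequence, $(g_i\cdot f)/c_i$ converges to a nonzero element of $\mathcal F$, and the convergence is locally uniform. So there are $\varepsilon>0$ and a nonempty open set $U$ on which $|g_i\cdot f|>\varepsilon c_i$ for all large $i$. Since $g_i$ preserves volume,

$$\operatorname{vol}\{|f|>\varepsilon c_i\}\ge\operatorname{vol}U>0.$$

The left side tends to zero because the total volume is finite. This contradiction proves the claim.

The image of $G$ in $GL(\mathcal F)$ is thus a bounded group, so it has compact closure. The same holds in $GL(\mathfrak h)$, and averaging over that closure gives the inner product. ∎

We call $\mathfrak g$ ***admissible*** if

$$\mathfrak g\cong\mathfrak k\oplus(\mathfrak n\ltimes\mathbb C^r), \tag{3.1}$$

where $\mathfrak k$ is compact semisimple, $[\mathfrak n,[\mathfrak n,\mathfrak n]]=0$, and $\xi\in\mathfrak n$ acts on the $j$th coordinate of the abelian ideal $\mathbb C^r$ as multiplication by $2\pi i\lambda_j(\xi)$. Here the $\lambda_j$ are nonzero real linear forms that vanish on $[\mathfrak n,\mathfrak n]$. The summands are allowed to be zero.

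**Proposition 3.2 (The Lie algebra)** *If $\mathfrak g'$ has an inner product for which $\mathrm{ad}_\xi|_{\mathfrak g'}$ is skew for every $\xi\in\mathfrak g$, then $\mathfrak g$ is admissible.*

**Proof.** Let $\mathfrak r$ be the radical and put $\mathfrak a=\mathfrak r\cap\mathfrak g'$. The orthogonal complement $\mathfrak k$ of $\mathfrak a$ in $\mathfrak g'$ is an ideal of $\mathfrak g$. Since $\mathfrak g'+\mathfrak r=\mathfrak g$, we obtain a direct sum of ideals $\mathfrak g=\mathfrak k\oplus\mathfrak r$. Thus $\mathfrak k$ is semisimple, and it is compact because it has an invariant inner product. Moreover, $\mathfrak a=[\mathfrak r,\mathfrak r]$.

The image of $\mathfrak r$ in $\mathfrak{so}(\mathfrak a)$ is a solvable subalgebra of a compact Lie algebra, so it is abelian. It follows that $\mathfrak a$ is abelian and that $\mathfrak a=\mathfrak a_0\oplus\mathbb C^r$. Here $\mathfrak a_0$ is central in $\mathfrak r$, and $\mathfrak r$ acts on the coordinates of $\mathbb C^r$ by nonzero characters $2\pi i\lambda_j$.

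Choose $\xi\in\mathfrak r$ with all $\lambda_j(\xi)\neq0$, and let $\mathfrak n$ be the generalized kernel of $\mathrm{ad}_\xi$ in $\mathfrak r$. It is a subalgebra. The operator $\mathrm{ad}_\xi$ maps $\mathfrak r$ into $\mathfrak a$, vanishes on $\mathfrak a_0$, and is invertible on $\mathbb C^r$. Its Fitting decomposition is therefore $\mathfrak r=\mathfrak n\oplus\mathbb C^r$. Finally, $[\mathfrak n,\mathfrak n]\subset\mathfrak n\cap\mathfrak a=\mathfrak a_0$, which is central. ∎

An action of the universal cover of $G$ need not descend to $G$. The next proposition supplies enough homomorphisms that do descend.

**Proposition 3.3 (Embedding in the models)** *Every connected Lie group $G$ with admissible Lie algebra has an injective smooth homomorphism into a finite product of groups of the form $E$ and $L_{d,k}$.*

**Proof.** Write $G=\widetilde G/D$, where

$$\widetilde G=K\times(N\ltimes\mathbb C^r)$$

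is simply connected and $D$ is discrete and central. The group $K$ is compact, by Weyl's theorem. The center of $N$ is $Z(N)=\exp\mathfrak z$, where $\mathfrak z$ is the center of $\mathfrak n$. We also write $\lambda_j$ for the corresponding homomorphism $N\to\mathbb R$. Put

$$Z:=Z(K)\times Z(N).$$

Let $(\kappa,n,v)$ be central in $\widetilde G$. Commutation with $K$ and $N$ shows that $(\kappa,n)\in Z$ and that $v$ is fixed by $N$, so $v=0$. Commutation with $\mathbb C^r$ shows that $\lambda_j(n)\in\mathbb Z$ for all $j$. Consequently $D\subset Z$, and $D$ lies in the kernel of each homomorphism

$$e_j:\widetilde G\to E,\qquad e_j(\kappa,n,v)=(e^{2\pi i\lambda_j(n)},v_j).$$

**The homomorphisms attached to a character:** Let $\chi:Z\to U(1)$ be a character that is trivial on $D$. Choose $\ell\in\mathfrak n^*$ such that $\chi(\exp\zeta)=e^{2\pi i\ell(\zeta)}$ for $\zeta\in\mathfrak z$. The expression $\ell([\xi,\eta])$ defines a skew form $b$ on $W=\mathfrak n/\mathfrak z$.

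For $d=\max(1,\dim W)$ there is a linear injection $\iota:W\to\mathbb R^{2d}$ with $\iota^*\beta=b$. Indeed, when $W\ne0$, give $W\oplus W^*$ the symplectic form $\alpha(w')-\alpha'(w)$ and take $\iota(w)=(w,\tfrac12b(w,\cdot))$.

Since $[\mathfrak n,\mathfrak n]\subset\mathfrak z$, the map

$$\xi\longmapsto\big(\iota(\xi+\mathfrak z),\ell(\xi)\big)$$

is a homomorphism from $\mathfrak n$ to the Heisenberg algebra. It integrates to a homomorphism $\varphi_\chi:N\to\overline H_d$. The preimage under $\varphi_\chi$ of the central circle is exactly $Z(N)$, and on $Z(N)$ the map $\varphi_\chi$ equals $\chi$.

Let $\rho:K\to U(k)$ be a representation in which $Z(K)$ acts by the scalars $\chi|_{Z(K)}$. One exists: by the Peter–Weyl theorem, we may take an irreducible subrepresentation of the representation induced from $\chi|_{Z(K)}$. Define

$$f_{\chi,\rho}:\widetilde G\to L_{d,k},\qquad f_{\chi,\rho}(\kappa,n,v)=[\varphi_\chi(n),\rho(\kappa)].$$

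On $Z$ this homomorphism takes values in the central circle and equals $\chi$. It is therefore trivial on $D$.

**Separation of points:** The abelian Lie group $Z/D$ has finitely many components, so it is a product of lines, circles, and a finite group. Finitely many characters $\chi_1,\dots,\chi_s$ separate its points, with two needed for each line. Choose a representation $\rho_i$ as above for each $\chi_i$. In addition, let $\chi_0=1$, and let $\rho_0$ be a unitary representation of $K$ with kernel $Z(K)$.

Suppose that $g=(\kappa,n,v)$ lies in the kernel of all the $e_j$ and all the $f_{\chi_i,\rho_i}$. The $e_j$ give $v=0$. The map $f_{\chi_0,\rho_0}$ first gives $n\in Z(N)$. Then $\varphi_{\chi_0}(n)$ is the identity, so the same map gives $\kappa\in Z(K)$. Thus $g\in Z$. The remaining maps give $\chi_i(g)=1$ for all $i$, so $g\in D$. The product of all these homomorphisms therefore has kernel exactly $D$. ∎

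Together with the models of Section 2, these three propositions yield the classification.

**Theorem 3.4 (Classification of canonical symmetry groups)** *For a Lie group $G$ with finitely many components, the following are equivalent.*

**(i)** *$G$ acts faithfully and canonically on a closed symplectic manifold.*

**(ii)** *$G$ acts canonically, with discrete kernel, on a symplectic manifold of finite volume.*

**(iii)** *$\mathfrak g'$ has an $\mathrm{Ad}(G)$-invariant inner product.*

**(iv)** *$\mathfrak g$ is admissible.*

**Proof.** Clearly (i) implies (ii). Propositions 3.1 and 3.2 show that (ii) implies (iii) and that (iii) implies (iv).

Assume (iv). By Propositions 3.3 and 2.1, the identity component $G^\circ$ acts faithfully and canonically on a product $(M,\omega)$ of model manifolds, which has positive dimension. Put

$$M':=\{u:G\to M\mid u(ag)=a\cdot u(g)\text{ for all }a\in G^\circ,\ g\in G\},$$

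and let $G$ act by $(g\cdot u)(g'):=u(g'g)$. Evaluation at representatives $g_1,\dots,g_c$ of the components identifies $M'$ with $M^c$. The symplectic form $\sum_i\mathrm{ev}_{g_i}^*\omega$ does not depend on the representatives, so it is $G$-invariant.

If $g\notin G^\circ$, we can choose $u$ with $u(g)\ne u(e)$. If $g\in G^\circ$, then $(g\cdot u)(e)=g\cdot u(e)$. Hence the action is faithful. ∎

**Remark 3.5** By (iii) and (iv), the class of connected groups that act faithfully on closed symplectic manifolds is stable under coverings and under quotients by closed normal subgroups. A connected nilpotent group belongs to it exactly when its nilpotency class is at most two. In particular, the compactness of the adjoint image mentioned in [Bau08, §3.5] must be understood as relative compactness on $\mathfrak g'$. It fails on the whole of $\mathfrak g$ for the Heisenberg groups. ♦

The same construction allows us to prescribe the Hamiltonian ideal.

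**Theorem 3.6 (The possible Hamiltonian ideals)** *Let $G$ be connected and simply connected, and let $\mathfrak h\subset\mathfrak g$ be an ideal. Then $\mathfrak h$ is the Hamiltonian ideal of a faithful canonical action of $G$ on a closed symplectic manifold if and only if $\mathfrak h$ contains $\mathfrak g'$ and has an $\mathrm{Ad}(G)$-invariant inner product.*

**Proof.** Necessity follows from (2.1) and Proposition 3.1.

Conversely, these conditions make $\mathfrak g$ admissible. In the notation of (3.1),

$$\mathfrak h=\mathfrak k\oplus(\mathfrak h\cap\mathfrak n)\oplus\mathbb C^r.$$

For $\xi\in\mathfrak n$, the operator $\mathrm{ad}_\xi$ is both skew and nilpotent on $\mathfrak h\cap\mathfrak n$, so it vanishes there. For $v\in\mathbb C^r$, the operator $\mathrm{ad}_v$ vanishes on $\mathfrak h$ for the same reason. Thus $\mathfrak h\cap\mathfrak n$ lies in $\mathfrak z$ and in the kernel of every $\lambda_j$.

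The homomorphisms of Proposition 3.3 therefore send $\mathfrak h$ into $\mathbb C$ or into $\mathfrak u(k)$. By Proposition 2.1, every element of $\mathfrak h$ is Hamiltonian on the product of the models.

Now multiply by a symplectic torus on which the abelian algebra $\mathfrak g/\mathfrak h$ acts injectively by constant vector fields. This action integrates to $G$, since $G$ is simply connected. The elements of $\mathfrak h$ remain Hamiltonian. For $\xi\notin\mathfrak h$, the form $\mathbf i_{\xi_M}\omega$ restricts to a nonzero constant one-form on the new factor, so it is not exact. ∎

# 4 The dimension required by a Heisenberg group

Theorem 3.4 does not distinguish between locally isomorphic groups. The following invariant does.

**Definition 4.1** *The **minimal dimension** $\delta(G)$ is the least dimension of a closed symplectic manifold on which $G$ acts faithfully and canonically.*

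Suppose that $H_d$ or $\overline H_d$ acts in this way on $(M,\omega)$. Let $Y_1,\dots,Y_{2d}$ be the generators of the standard basis of $\mathbb R^{2d}$, and let $C$ be the generator of $(0,1)$. By (2.1), $\mathbf i_C\omega=\mathbf dh$ for a nonconstant function $h$.

Again by (2.1), the functions $Y_ih=\omega(C,Y_i)$ are constant. They vanish at a maximum of $h$, so they vanish everywhere. Applying (2.1) to the pairs $Y_i,Y_j$ as well, we obtain

$$\omega(C,Y_i)=0,\qquad \omega(Y_i,Y_j)=h\,\beta_{ij}+c_{ij}, \tag{4.1}$$

where $c$ is a constant skew matrix. The polynomial

$$\Pi(t):=\operatorname{Pf}(t\beta+c)$$

has degree exactly $d$.

**Proposition 4.2** *We have $\delta(H_d)=2d+2$.*

**Proof.** Choose a point where $\mathbf dh\ne0$ and $\Pi(h)\ne0$. By (4.1), the $Y_i$ span there a symplectic subspace of dimension $2d$ that is $\omega$-orthogonal to the nonzero vector $C$. Hence $\dim M\ge2d+2$. This bound also applies to $\overline H_d$.

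For the converse, use the notation of Section 2 with $k=1$, and omit the factor $T$. The form $\Omega_0=\sigma-\mathbf d(\mu A)$ descends to the circle quotient of $P\times F$, which has dimension $2d+2$. On $\ker A\oplus TF$ it equals $(-\mu\beta)\oplus\sigma$, so it is symplectic.

The dilations $(a,s)\mapsto(ta,t^2s)$, for $t>0$, are automorphisms of $H_d$. Therefore

$$(a,s)\cdot[p,q]:=\big[\big(a/\mu(q),\,s/\mu(q)^2\big)\cdot p,\;q\big]$$

defines an action. Contracting $\Omega_0$ with the generator $\mu^{-1}X_a+s\mu^{-2}R$ gives the closed form $-\beta(a,\cdot)+s\mu^{-2}\mathbf d\mu$. So the action is canonical.

If $(a,s)$ acts trivially, then $a/\mu(q)\in\mathbb Z^{2d}$ for all $q$, so $a=0$. Then $s/\mu(q)^2\in\mathbb Z$ away from the two poles of $F$, so $s=0$. ∎

When the center is compact, the extra torus in (2.3) cannot be dispensed with.

**Proposition 4.3** *We have $\delta(\overline H_d)=4d+2$.*

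**Proof.** Since $L_{d,1}\cong\overline H_d$, Proposition 2.1 gives the upper bound. For the lower bound, write $\dim M=2m+2$. We already know that $m\ge d$.

The field $C$ now generates a circle action. Choose an open interval $I\subset h(M)$ of regular values, fix $t_0\in I$, and put $Q=h^{-1}(t_0)$. A normalized invariant gradient flow identifies $h^{-1}(I)$ equivariantly with $Q\times I$, with $h=t$. Write

$$\omega=\omega_t+B_t\wedge\mathbf dt.$$

Then $B_t$ is an invariant one-form on $Q$ with $B_t(C)=1$. The form $\omega_t$ is closed and basic, that is, invariant and annihilated by $C$. It is nondegenerate on $TQ/\mathbb RC$.

Put $B=B_{t_0}$. From $\mathbf d\omega=0$ we get $\partial_t\omega_t=-\mathbf dB_t$. Since $B_t-B$ is basic,

$$[\omega_t]=[\omega_{t_0}]-(t-t_0)[\mathbf dB] \tag{4.2}$$

in the basic cohomology of $Q$. This is the formula of Duistermaat and Heckman [DH82].

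By (4.1), the closed forms $\alpha_i:=\mathbf i_{Y_i}\omega$ are basic for the circle action. Write $\alpha_i=\alpha_{i,t}+f_{i,t}\,\mathbf dt$. Then $f_{i,t}$ is invariant and $\partial_t\alpha_{i,t}=\mathbf df_{i,t}$ on $Q$. So the basic class of $\alpha_{i,t}$ does not depend on $t$.

For a closed basic $2m$-form $\nu$, the integral $\int_QB\wedge\nu$ depends only on the basic class of $\nu$. Indeed, if $\gamma$ is basic of degree $2m-1$, then Stokes' theorem gives $\int_QB\wedge\mathbf d\gamma=\int_Q\mathbf dB\wedge\gamma$. The last integrand is basic of top degree, so it is zero.

Orient $Q$ by $B\wedge\omega_{t_0}^m$ and put

$$U(t):=\int_QB\wedge\alpha_{1,t}\wedge\dots\wedge\alpha_{2d,t}\wedge\frac{\omega_t^{m-d}}{(m-d)!},\qquad V(t):=\int_QB\wedge\frac{\omega_t^m}{m!}.$$

By (4.2), both are polynomials on $I$, with $\deg U\le m-d$ and $V>0$.

In a symplectic vector space $(W,\varpi)$ of dimension $2m$, any vectors $w_1,\dots,w_{2d}$ satisfy

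$$\mathbf i_{w_1}\varpi\wedge\dots\wedge\mathbf i_{w_{2d}}\varpi\wedge\frac{\varpi^{m-d}}{(m-d)!}=\operatorname{Pf}\big(\varpi(w_i,w_j)\big)\frac{\varpi^m}{m!}. \tag{4.3}$$

This is immediate when the vectors are $d$ conjugate pairs from a Darboux basis. Both sides are multiplied by the determinant under a linear change of the $w_i$. Hence (4.3) holds whenever the vectors form a basis of a symplectic subspace, and then in general by continuity.

The fields $Y_i$ are tangent to the levels of $h$. Applying (4.3) to their images in $TQ/\mathbb RC$ and using (4.1), we obtain

$$U(t)=\Pi(t)V(t).$$

It follows that $m-d\ge\deg U\ge d$. Therefore $\dim M=2m+2\ge4d+2$. ∎

Taking products with two-spheres, on which the group acts trivially, gives the complete list of dimensions.

**Corollary 4.4** *Let $d\ge1$. There is a closed symplectic manifold of dimension $2n$ with a faithful canonical action of*

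**(i)** *$H_d$, if and only if $n\ge d+1$;*

**(ii)** *$\overline H_d$, if and only if $n\ge 2d+1$.*

# References

[Bau08] O. Baues, Prehomogeneous affine representations and flat pseudo-Riemannian manifolds, arXiv:0809.0824.

[Chu74] B.-Y. Chu, Symplectic homogeneous spaces, *Trans. Amer. Math. Soc.* **197** (1974), 145–159.

[Del95] T. Delzant, Sous-algèbres de dimension finie de l'algèbre des champs hamiltoniens, preprint, 1995.

[DH82] J. J. Duistermaat and G. J. Heckman, On the variation in the cohomology of the symplectic form of the reduced phase space, *Invent. Math.* **69** (1982), 259–268.

[Gua05] D. Guan, On compact symplectic manifolds with Lie group symmetries, *Trans. Amer. Math. Soc.* **357** (2005), 3359–3373.

[Kar96] Y. Karshon, Example of a non-log-concave Duistermaat–Heckman measure, *Math. Res. Lett.* **3** (1996), 537–540.

[McD88] D. McDuff, The moment map for circle actions on symplectic manifolds, *J. Geom. Phys.* **5** (1988), 149–160.

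[OR02] J.-P. Ortega and T. S. Ratiu, A symplectic slice theorem, *Lett. Math. Phys.* **59** (2002), 81–93.

[Ste77] S. Sternberg, Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang–Mills field, *Proc. Nat. Acad. Sci. U.S.A.* **74** (1977), 5253–5254.

[ZB80] P. B. Zwart and W. M. Boothby, On compact homogeneous symplectic manifolds, *Ann. Inst. Fourier* **30** (1980), 129–157.
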